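\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpartir}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Atom}{\mathbb{A}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\bn}{\mathrm{bn}}
\newcommand{\fn}{\mathrm{fn}}
\newcommand{\kn}{\mathrm{kn}}
\newcommand{\scp}{\mathrm{sc}}
\newcommand{\rel}{\longrightarrow}
\newcommand{\nrel}{\longrightarrow_{\natural}}
\newcommand{\refuses}{\nrightarrow}
\newcommand{\fra}{\not\approx}
\newcommand{\fresh}{\mathrel{\#}}
\newcommand{\abs}[1]{\langle #1\rangle}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\op}[1]{\mathit{#1}}

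\title{A Complete Congruence Format for Nominal Process Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aceto et al.\ specify nominal transition systems by rules with binders and freshness assertions, and ask for a rule format that makes bisimilarity a congruence. We give such a format. It admits scope opening, lookahead, negative premisses and name substitution, and it covers early congruence for the pi-calculus with mismatch. We also prove a converse. A stratified, name-preserving specification is compositional in all its extensions by process constants if, and only if, it is equivalent to a stratified specification in the format, possibly with auxiliary operators. For calculi without names, this gives a converse to the ntyft congruence theorem.
\end{abstract}

\section{Introduction}

This paper aims to determine which operators of a nominal process calculus respect bisimilarity. We work with the nominal transition systems (NTSs) of Parrow \emph{et al.}~\cite{PBEGW21}, and with the rule-based specifications that Aceto, F\'abregas, Garc\'ia-P\'erez, Ing\'olfsd\'ottir and Ortega-Mall\'en introduced for them~\cite{AFGIO17,AFGIO19}. Those authors study when a set of rules defines an NTS, and they single out a congruence format for bisimilarity as an open problem.

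Without names, the standard answer is the ntyft/ntyxt format~\cite{GV92,Gro93,BG96}. Names bring two obstacles. First, bisimilar processes can have different free names, so a freshness assertion may tell them apart. A binder in the source of a rule, or in the action of a premiss, is an implicit freshness assertion and may do the same. Second, substitution of names does not preserve bisimilarity. In the $\pi$-calculus, bisimilarity is preserved by every operator except input, and the congruence of interest is its closure under substitutions~\cite{SW01}. The syntactic formats for name passing in~\cite{ZMP06,Sta08,FS09} concern variants of the finer open bisimilarity.

Our \emph{scoped format} declares some atoms of each rule to be local. It requires that freshness is asserted exactly where a local atom is out of scope, and that a local atom leaves the rule only as a binding name of the action. Arguments of operators are declared rigid or flexible, and names may be identified only in flexible ones. We prove two results.
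\begin{itemize}
\item \emph{Soundness} (Thm.~\ref{thm:sound}). Suppose that a scoped specification has a two-valued well-founded semantics. Then bisimilarity is preserved in every rigid argument, and its closure under substitutions is a congruence.
\item \emph{Completeness} (Thm.~\ref{thm:complete}). Suppose that a stratified, name-preserving specification is compositional, and stays so when process constants are added. Then it is equivalent to a scoped one. Its rules may test freshness in any way, compare processes syntactically and match on their structure.
\end{itemize}
A congruence format normally provides only a sufficient condition. The second result says that, within this class of specifications, no more liberal format can define a further compositional operator. To our knowledge it is new even in the absence of names.

Sections~\ref{sec:prelim} to~\ref{sec:spec} introduce transition systems, terms and specifications. Section~\ref{sec:format} presents the format and Section~\ref{sec:complete} proves it complete. Section~\ref{sec:pi} applies it to the $\pi$-calculus, and Section~\ref{sec:concl} reviews related work and the questions that remain.

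\section{Preliminaries}\label{sec:prelim}

\paragraph*{Nominal sets}
We use the basic theory of nominal sets~\cite{Pit13} over a countably infinite set $\Atom$ of atoms. We write $\pi\cdot s$ for the action of a finite permutation, $\supp(s)$ for the support, $a\fresh s$ for freshness, and $\abs{\vec b}s$ for the abstraction of a tuple of distinct atoms. A tuple also stands for the set of its entries. Atoms are \emph{new} if they are distinct and fresh for the finitely many objects under discussion.

A \emph{renaming} is a map $\sigma:\Atom\to\Atom$ that moves finitely many atoms. Its support consists of those atoms and their images. The injective renamings are the permutations. The renaming $\vec c/\vec b$ sends the distinct atoms $\vec b$ to $\vec c$ and fixes all others.

\paragraph*{Nominal transition systems}
Fix a nominal set $\Act$ of actions and an equivariant function $\bn$ with $\bn(\ell)\subseteq\supp(\ell)$. Put $\fn(\ell)=\supp(\ell)\setminus\bn(\ell)$. A \emph{residual} is a pair of an action and a state. We write $(\ell,p)=_\alpha(\ell',p')$ if $(\ell',p')=\pi\cdot(\ell,p)$ for some $\pi$ that fixes each atom of $\supp(\ell,p)\setminus\bn(\ell)$. One can always choose such a $\pi$ that moves only atoms of $\bn(\ell)\cup\bn(\ell')$.

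\begin{definition}[NTS and bisimilarity~\cite{PBEGW21}]
A \emph{transition relation} on a nominal set of states is an equivariant relation $\rel$ from states to residuals that is closed under $=_\alpha$. An \emph{NTS} is a nominal set with a transition relation. A symmetric relation $B$ on states is a \emph{bisimulation} if, whenever $p\mathrel{B}q$, $p\rel(\ell,p')$ and $\bn(\ell)\fresh q$, there is a $q'$ with $q\rel(\ell,q')$ and $p'\mathrel{B}q'$. \emph{Bisimilarity} $\sim$ is the largest bisimulation.
\end{definition}

Bisimilarity is an equivariant equivalence relation~\cite{PBEGW21}. States of different NTSs are compared in the disjoint union.

\begin{lemma}[Choice of binding names]\label{lem:choice}
Let $B$ be an equivariant relation on states. Suppose that $(\ell,p')=_\alpha(\ell_1,p_1)$, $q\rel(\ell_1,q_1)$, $p_1\mathrel{B}q_1$ and $\bn(\ell)\fresh q$. Then $q\rel(\ell,q')$ for some $q'$ with $p'\mathrel{B}q'$.
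\end{lemma}
\begin{proof}
Swapping $\bn(\ell_1)$ with new atoms in $\ell_1$, $p_1$ and $q_1$ preserves the hypotheses, so assume $\bn(\ell_1)\fresh q$. Choose $\pi$ with $\pi\cdot(\ell_1,p_1)=(\ell,p')$ that moves only atoms of $\bn(\ell)\cup\bn(\ell_1)$. It fixes $q$, and we take $q'=\pi\cdot q_1$.
\end{proof}

For a finitely supported set $L\subseteq\Act$, the \emph{refusal} $p\refuses L$ holds if there is no transition $p\rel(\ell,p')$ with $\ell\in L$ and $\bn(\ell)\fresh L$. If there is such a transition, then by alpha-conversion there is one whose binding names are new. Hence bisimilar states have the same refusals.

\section{Nominal terms}\label{sec:terms}

We use one sort of atoms and one sort of processes. As in~\cite{AFGIO19}, raw terms may contain delayed renamings.

\begin{definition}[Signature and terms]
A \emph{signature} $\Sigma$ is a set of function symbols. Each takes finitely many atoms and finitely many process arguments. Each process argument binds a fixed number of distinct atoms and has a \emph{mode}, which is \emph{rigid} or \emph{flexible}. \emph{Raw terms} are given by
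\[ t ::= x \mid t\{\sigma\} \mid f(\vec a,[\vec b_1]t_1,\ldots,[\vec b_n]t_n), \]
where $x$ is a variable. \emph{Nominal terms}, or just \emph{terms}, are built from the function symbols alone and are taken up to alpha-equivalence. We abbreviate the last form above to $f(\vec a;[\vec b_i]t_i)$, and write $f(\vec a;\abs{\vec b_i}p_i)$ for nominal terms.
\end{definition}

The support of a term $p$ is its set of free atoms, and $p\{\sigma\}$ denotes capture-avoiding renaming. A \emph{substitution} $\varphi$ maps variables to terms. It extends to raw terms by $\varphi(t\{\sigma\})=\varphi(t)\{\sigma\}$ and $\varphi(f(\vec a;[\vec b_i]t_i))=f(\vec a;\abs{\vec b_i}\varphi(t_i))$, so binders in raw terms do capture. A permutation acts on all atoms of a raw term, conjugates its renamings and fixes its variables. Thus $\pi\cdot\varphi(t)=\varphi^\pi(\pi\cdot t)$, where $\varphi^\pi(x)=\pi\cdot\varphi(x)$.

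\begin{definition}[Compositional NTS]
In an NTS whose states are the terms over a signature, \emph{full bisimilarity} $p\simeq q$ means that $p\{\sigma\}\sim q\{\sigma\}$ for every renaming $\sigma$. The NTS is \emph{compositional} if
\[ f(\vec a;\abs{\vec b_i}p_i)\sim f(\vec a;\abs{\vec b_i}q_i) \]
whenever $p_i\sim q_i$ for all rigid arguments and $p_i\simeq q_i$ for all flexible arguments.
\end{definition}

In a compositional NTS, $\simeq$ is a congruence: given $\sigma$, choose the $\vec b_i$ new and push $\sigma$ into the arguments. If all arguments are rigid, compositionality says precisely that $\sim$ is a congruence.

We shall extend signatures with \emph{identifiers}, which are additional symbols that take only atoms as arguments. A \emph{valuation} $\theta$ assigns to each identifier $X$ in some set an abstraction $\abs{\vec b}p$, with $\vec b$ as long as the arity of $X$. We require $\supp(\theta)=\bigcup_X\supp(\theta(X))$ to be finite. The term $\theta(s)$ results from replacing each occurrence $X(\vec c)$ in $s$ by $p\{\vec c/\vec b\}$, after choosing the bound atoms of $s$ outside $\supp(\theta)$. By induction on $s$,
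\begin{equation}\label{eq:val}
\supp(\theta(s))\subseteq\supp(s)\cup\supp(\theta),
\qquad
\theta(s\{\sigma\})=\theta(s)\{\sigma\}\ \text{ if }\sigma\fresh\theta .
\end{equation}

\begin{definition}[Pattern]
Let $\X$ be a set of identifiers, each declared rigid or flexible. A \emph{pattern over $\X$} is a term over $\Sigma+\X$ in which every occurrence of a rigid identifier has pairwise distinct atoms and lies outside all flexible arguments.
\end{definition}

\section{Specifications of NTSs}\label{sec:spec}

We adapt the nominal residual transition system specifications (NRTSSs) of~\cite{AFGIO17}, adding negative premisses. A substitution $\varphi$ satisfies a \emph{freshness assertion} $a\fra w$ if $a\fresh\varphi(w)$.

\begin{definition}[Rule and NRTSS]\label{def:rule}
A \emph{rule} has the form
\begin{mathpar}
\inferrule{\{u_j\rel(\ell_j,u_j')\mid 1\le j\le m\}\\ \{v_k\refuses L_k\mid 1\le k\le m'\}\\ \nabla}{t\rel(\ell,t')}
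\end{mathpar}
where the source $t$ begins with a function symbol and $\nabla$ is a finite set of freshness assertions. Read its raw terms in the order $t,u_1,u_1',\ldots,u_m,u_m'$, followed by the rest. Occurrences of variables in $t$ and in the $u_j'$ are \emph{defining}, and all others are \emph{uses}. We require the following.
\begin{itemize}
\item[(R1)] Every use of a variable is preceded by a defining occurrence of it.
\item[(R2)] Every use outside $\nabla$ that lies in a flexible argument, or under a non-injective renaming, is preceded by a defining occurrence that lies in a flexible argument.
\end{itemize}
An \emph{NRTSS} is a set of rules closed under permutations.
\end{definition}

Closure under permutations is the equivariant format of~\cite{AFGIO17}, and (R1) is source-dependency~\cite{FV98}. Condition (R2) is vacuous if all arguments are rigid and, as in~\cite{AFGIO17}, all delayed renamings are permutations.

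\begin{definition}[Derivation]
A \emph{derivation} in $\R$ is a finite tree labelled by transitions between terms. Each node $p\rel(\ell_0,p')$ is justified by a rule of $\R$ and a substitution $\varphi$ satisfying $\nabla$, such that $p=\varphi(t)$, $(\ell_0,p')=_\alpha(\ell,\varphi(t'))$, and the children are labelled $\varphi(u_j)\rel(\ell_j,\varphi(u_j'))$. The refusals $\varphi(v_k)\refuses L_k$, collected over all nodes, are its \emph{hypotheses}. Its \emph{atoms} are those in the supports of its labels, of its rules and of the values given to their variables.
\end{definition}

For a transition relation $V$, let $\Gamma(V)$ consist of the transitions that have a derivation whose hypotheses hold in $V$. This is again a transition relation, and $\Gamma$ reverses inclusions. Put $T_0=\emptyset$ and $T_{\lambda+1}=\Gamma(\Gamma(T_\lambda))$, and take unions at limit ordinals. The union $T$ of this chain is the least fixed point of $\Gamma^2$. We call $\R$ \emph{total} if $\Gamma(T)=T$, and then $T$ is the NTS \emph{induced} by $\R$. This is the well-founded semantics; total specifications are called complete in~\cite{vG17}.

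Every \emph{positive} NRTSS, that is, one without negative premisses, is total. We have built alpha-conversion of residuals into derivations. This changes nothing when the transitions provable without it already form an NTS, which is the case sought in~\cite{AFGIO17}.

A \emph{graph} $G$ consists of a set of identifiers and a permutation-closed set of axioms $K(\vec a)\rel(\ell,K'(\vec c))$ between them. We write $\Sigma+G$ and $\R+G$ for the extended signature and NRTSS. The graph $\circ$ has one constant $\circ$ and the axioms $\circ\rel(\ell,\circ)$ for all $\ell$. The term $p^\circ$ results from replacing every occurrence of an identifier in $p$ by $\circ$.

\begin{definition}[Stratification]
An NRTSS $\R$ is \emph{stratified} if there is a map $S$ from pairs of a term over $\Sigma+\circ$ and an action to a well-ordered set, such that
\begin{itemize}
\item[(i)] $S(p,\pi\cdot\ell)=S(p,\ell)$ whenever $\pi$ fixes each atom of $\fn(\ell)$, and
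\item[(ii)] if a derivation of $p\rel(\ell,p')$ in $\R+\circ$ has the hypothesis $q\refuses L$, then $S(q,\ell')<S(p,\ell)$ for all $\ell'\in L$.
\end{itemize}
\end{definition}

This is a variant of the notion in~\cite{Gro93}. Positive NRTSSs are trivially stratified.

\begin{lemma}[Valuations act on derivations]\label{lem:val}
Let $D$ be a derivation in $\R+G$, and let $\theta$ be a valuation of the identifiers of $G$ whose support contains no atom of $D$. Apply $\theta$ to all labels of $D$. A node justified by a rule of $\R$ remains justified by that rule, with $\theta$ applied to its hypotheses. A node justified by an axiom $e$ of $G$ becomes $\theta(e)$, up to $=_\alpha$.
\end{lemma}
\begin{proof}
Suppose that a rule is used with $\varphi$. Its atoms are fresh for $\theta$, so (\ref{eq:val}) gives $\theta(\varphi(u))=(\theta\circ\varphi)(u)$ for each of its raw terms $u$, and shows that $\theta\circ\varphi$ satisfies $\nabla$. The use of $=_\alpha$ at a node is witnessed by a permutation of atoms of $D$. That permutation fixes $\supp(\theta)$ and commutes with $\theta$, so it remains a witness.
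\end{proof}

\begin{lemma}[Derivations preserve patterns]\label{lem:pattern}
Let $\X$ be a set of identifiers of $G$ with modes. Suppose that every axiom whose source identifier is in $\X$ has a pattern over $\X$ as its target. If the source at the root of a derivation in $\R+G$ is a pattern over $\X$, then so are all terms in its labels and hypotheses, and all values of its variables.
\end{lemma}
\begin{proof}
Use induction on the derivation; axioms are covered by the assumption. If $\varphi(u)$ is a pattern, then so is $\varphi(x)$ for each $x$ in $u$. Moreover $\varphi(x)$ has no rigid identifier if $x$ occurs in a flexible argument of $u$. Now go through the last rule in the order of Definition~\ref{def:rule}. By (R1), (R2) and this observation, each of $\varphi(u_j)$, $\varphi(v_k)$ and $\varphi(t')$ is a pattern once the earlier terms are. The induction hypothesis passes from $\varphi(u_j)$ to $\varphi(u_j')$.
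\end{proof}

\begin{lemma}[Extensions by graphs]\label{lem:ext}
Let $\R$ be stratified and let $G$ and $U$ be disjoint graphs. Then $\R+G$ is total, and terms over $\Sigma+G$ have the same transitions in $\R+G$ and in $\R+G+U$.
\end{lemma}
\begin{proof}
Give $p\rel(\ell,p')$ the rank $S(p^\circ,\ell)$. The map $p\mapsto p^\circ$ is a valuation with empty support, so by Lemma~\ref{lem:val} it sends derivations to derivations in $\R+\circ$. Hence membership of a transition in $\Gamma(V)$ depends only on the transitions of smaller rank in $V$. Since $T=\Gamma(\Gamma(T))$, induction on the rank gives $T=\Gamma(T)$.

Next apply Lemma~\ref{lem:pattern} to the identifiers of $G$, all declared flexible. A derivation in $\R+G+U$ whose source is over $\Sigma+G$ is then a derivation in $\R+G$. A second induction on the rank finishes the proof.
\end{proof}

\section{A congruence format for NRTSSs}\label{sec:format}

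The format tracks where each local atom of a rule may occur. A local atom enters the scope of a source variable through a binder. It enters the scope of a derivative through the source or the action of the premiss that produces it.

\begin{definition}[Scoped format]\label{def:scoped}
Consider a rule with source $f(\vec a;[\vec b_i]x_i)$ and positive premisses $u_j\rel(\ell_j,y_j)$, where the $x_i$ and $y_j$ are pairwise distinct variables. Given a finite set $\Lambda$ of \emph{local atoms}, define \emph{scopes} by
\begin{align*}
\scp(x_i)&=(\Atom\setminus\Lambda)\cup\vec b_i, &
\scp(y_j)&=(\Atom\setminus\Lambda)\cup\scp(u_j)\cup\supp(\ell_j),\\
\scp(u\{\sigma\})&=\sigma(\scp(u)), &
\scp(g(\vec c;[\vec e_i]w_i))&=\vec c\cup\textstyle\bigcup_i(\scp(w_i)\setminus\vec e_i).
\end{align*}
The recursion is well founded by (R1). The rule is \emph{scoped} if, for some $\Lambda$,
\begin{itemize}
\item[(i)] $\vec b_i\subseteq\Lambda$ for all $i$, and $\vec a\cap\Lambda=\emptyset$;
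\item[(ii)] $\nabla=\{c\fra z\mid z\text{ is a variable of the rule and }c\notin\scp(z)\}$;
\item[(iii)] $\bn(\ell_j)\cap\scp(u_j)=\emptyset$ for all $j$; and
\item[(iv)] $\Lambda\cap(\supp(\ell)\cup\scp(t'))\subseteq\bn(\ell)$.
\end{itemize}
An NRTSS is in \emph{scoped format} if all its rules are scoped.
\end{definition}

The axioms of a graph are scoped, with $\Lambda=\emptyset$. By (ii) and induction on $u$,
\begin{equation}\label{eq:scope}
\supp(\varphi(u))\subseteq\scp(u)\quad\text{if $\varphi$ satisfies the assertions of $\nabla$ on the variables of $u$.}
\end{equation}

\begin{theorem}[Soundness of the format]\label{thm:sound}
A total NRTSS in scoped format induces a compositional NTS. In particular, $\simeq$ is a congruence, and so is $\sim$ if all arguments are rigid.
\end{theorem}
\begin{proof}
Let $T$ be the induced NTS. Let $C$ be the least relation that contains $\simeq$ and relates $f(\vec a;\abs{\vec b_i}p_i)$ to $f(\vec a;\abs{\vec b_i}q_i)$ whenever $p_i\mathrel{C}q_i$ for all $i$. Let $B$ be the least relation that contains $\sim$ and relates these two terms whenever $p_i\mathrel{B}q_i$ for rigid $i$ and $p_i\mathrel{C}q_i$ for flexible $i$. By induction, both relations are symmetric and equivariant, $C$ is closed under renamings, and $C\subseteq B$. It suffices to show that $B$ is a bisimulation.

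For transition relations $V$ and $W$, write $V\preceq W$ if the following holds: whenever $p\mathrel{B}q$, $p\rel(\ell,p')$ is in $V$ and $\bn(\ell)\fresh q$, some $q\rel(\ell,q')$ with $p'\mathrel{B}q'$ is in $W$.

\medskip\noindent\emph{Claim. If $W\preceq V$ and $\Gamma(V)\subseteq T\subseteq\Gamma(W)$, then $\Gamma(V)\preceq\Gamma(W)$.}\medskip

The Claim implies the theorem. Suppose $T_\lambda\preceq T$. From $T_\lambda\subseteq T=\Gamma(T)$ we get $T\subseteq\Gamma(T_\lambda)$. The Claim with $(V,W)=(T,T_\lambda)$ gives $T\preceq\Gamma(T_\lambda)$. With $(V,W)=(\Gamma(T_\lambda),T)$ it then gives $T_{\lambda+1}\preceq T$. The zero and limit cases are immediate, so $T\preceq T$.

To prove the Claim, take a derivation of $p\rel(\ell_0,p')$ whose hypotheses hold in $V$, and let $p\mathrel{B}q$ and $\bn(\ell_0)\fresh q$. We use induction on the height of the derivation. If $p\sim q$, the inclusions $\Gamma(V)\subseteq T\subseteq\Gamma(W)$ provide the match. Otherwise $p$ and $q$ are related by the clause for function symbols. Let the root be justified by a rule as in Definition~\ref{def:scoped} and a substitution $\varphi$. We build a substitution $\psi$ that applies the rule to $q$.

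\emph{The source.} By (i) and (\ref{eq:scope}), $\Lambda\fresh p$. Swap $\Lambda$ with new atoms in the rule, in $\varphi$ and in the subderivations. This fixes $p$, preserves heights and keeps the hypotheses true. By (iv) and (\ref{eq:scope}), it changes $(\ell,\varphi(t'))$ only up to $=_\alpha$. So we may assume $\Lambda\fresh q$ as well. By equivariance of $B$ and $C$, we can now write $q=f(\vec a;\abs{\vec b_i}\psi(x_i))$, where $\varphi(x_i)\mathrel{B}\psi(x_i)$ for rigid $i$ and $\varphi(x_i)\mathrel{C}\psi(x_i)$ for flexible $i$. The assertions on $x_i$ hold for $\psi$, because $\supp(\psi(x_i))\subseteq\supp(q)\cup\vec b_i$.

Let $u$ be one of $u_j$, $v_k$ and $t'$. By (R2), only flexible source variables occur in $u$ inside flexible arguments or under non-injective renamings. Hence, by induction on $u$, we have $\varphi(u)\mathrel{B}\psi(u)$ as soon as $\varphi(y)\mathrel{B}\psi(y)$ for all premiss targets $y$ in $u$.

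\emph{The positive premisses.} Suppose that $\psi(y_1),\ldots,\psi(y_{j-1})$ are defined, satisfy $\nabla$ and are $B$-related to their values under $\varphi$. Then $\varphi(u_j)\mathrel{B}\psi(u_j)$, and $\bn(\ell_j)\fresh\psi(u_j)$ by (iii) and (\ref{eq:scope}). The induction hypothesis gives $\psi(u_j)\rel(\ell_j,q_j)$ in $\Gamma(W)$ with $\varphi(y_j)\mathrel{B}q_j$. The finitely many atoms outside $\scp(y_j)$ are fresh for $\psi(u_j)$, $\ell_j$ and $\varphi(y_j)$. Swapping them with new atoms in $q_j$ therefore preserves both facts. The resulting term satisfies the assertions on $y_j$, and we take it as $\psi(y_j)$.

\emph{The negative premisses.} We have $\psi(v_k)\mathrel{B}\varphi(v_k)$. If $\psi(v_k)\refuses L_k$ failed in $W$, a transition with new binding names would witness this. As $W\preceq V$, the hypothesis $\varphi(v_k)\refuses L_k$ would fail in $V$.

Thus $q\rel(\ell,\psi(t'))$ is in $\Gamma(W)$, and $\varphi(t')\mathrel{B}\psi(t')$. Lemma~\ref{lem:choice} turns this into a match for $(\ell_0,p')$.
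\end{proof}

\section{Completeness of the format}\label{sec:complete}

An operator may preserve bisimilarity merely because the calculus has too few processes to expose it. We therefore ask that compositionality survive the addition of graphs.

We also ask that processes acquire names only through their actions. Fix an equivariant function $\kn$ with $\kn(\ell)\subseteq\fn(\ell)$. It gives the names that a process must already know in order to perform $\ell$, such as the object of a free output, and it may be empty. A transition or axiom $p\rel(\ell,p')$ is \emph{name-preserving} if
\[ \kn(\ell)\subseteq\supp(p)\qquad\text{and}\qquad\supp(p')\subseteq\supp(p)\cup\supp(\ell). \]
An NTS or a graph is name-preserving if all its transitions or axioms are.

\begin{definition}[Compositional and equivalent NRTSSs]
Let $\R$ be a stratified NRTSS over $\Sigma$, and let $G$ range over name-preserving graphs. We call $\R$ \emph{name-preserving}, or \emph{compositional}, if every $\R+G$ induces an NTS with that property. A stratified NRTSS $\R'$ over a signature $\Sigma'\supseteq\Sigma$ is \emph{equivalent} to $\R$ if, for every $G$ and every term $p$ over $\Sigma+G$, the state $p$ of $\R+G$ is bisimilar to the state $p$ of $\R'+G$.
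\end{definition}

\begin{theorem}[Completeness of the format]\label{thm:complete}
A stratified, name-preserving NRTSS is compositional if, and only if, it is equivalent to a stratified NRTSS in scoped format.
\end{theorem}

We construct a scoped NRTSS $\R^\natural$ from $\R$. The idea is to replace the arguments of an operator by bisimilar trees of identifiers, whose supports are padded with the atoms in sight. Such arguments have no syntax to inspect, and the padding makes freshness assertions fail unless a scoped rule could guarantee them. Compositionality ensures that no transition is lost. Each derivation over these arguments then becomes a scoped rule.

\paragraph*{Derived operators}
Fix a supply of identifiers called \emph{holes}, infinitely many for each arity and mode. A \emph{template} is a triple $(s,\vec a,\vec X)$, where $\vec X=X_1,\ldots,X_n$ are distinct holes, $s$ is a pattern over $\vec X$, and $\vec a$ lists $\supp(s)$ without repetition. The signature $\Sigma^\natural$ extends $\Sigma$ with a \emph{derived} symbol $g$ for each orbit of templates under permutations. It takes as many atoms as $\vec a$ has, and $n$ process arguments. The $i$th has the mode of $X_i$ and binds as many atoms as $X_i$ takes.

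For such a $g$ and any tuple $\vec c$ of the right length, put $s_{g,\vec c}=s\{\vec c/\vec a\}$. This does not depend on the representative of the orbit. For $g\in\Sigma$, fix distinct holes $X_i$ of suitable arities and modes, and put $s_{g,\vec c}=g(\vec c;\abs{\vec b_i}X_i(\vec b_i))$.

Let $P$ range over terms over $\Sigma^\natural+G$. The \emph{unfolding} $|P|$ fixes identifiers and satisfies
\[ |g(\vec a;\abs{\vec b_i}P_i)|=\theta(s_{g,\vec a}),\qquad\text{where }\theta(X_i)=\abs{\vec b_i}|P_i| . \]
Unfolding is equivariant, so $\supp(|P|)\subseteq\supp(P)$. It is the identity on terms over $\Sigma+G$.

The \emph{regular} terms are defined inductively. Every term over $\Sigma+G$ is regular. For a derived $g$, the term $g(\vec a;\abs{\vec b_i}P_i)$ is regular if the atoms $\vec a$ are distinct, each $P_i$ is regular with $\vec a\fresh\abs{\vec b_i}|P_i|$, and each flexible $P_i$ is over $\Sigma+G$. Regularity is an equivariant property.

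\paragraph*{Derived rules}
The next definition records a derivation over padded, tree-shaped arguments.

\begin{definition}[Probe]\label{def:probe}
A \emph{probe} consists of the following data.
\begin{itemize}
\item[(P1)] A raw term $h=g(\vec a;[\vec b_i]x_i)$, with $g\in\Sigma^\natural$ and distinct variables $x_1,\ldots,x_n$, and a tuple $\vec d$ of distinct atoms. If $g\in\Sigma$, then $\vec a\subseteq\vec d$. If $g$ is derived, then the atoms $\vec a$ are distinct and disjoint from $\vec d$. Each $\vec b_i$ is disjoint from $E=\vec a\cup\vec d$.

\item[(P2)] A finite forest $F$ of holes with roots $Z_1,\ldots,Z_n$. Each node $Z$ carries a tuple $\vec e_Z$ of distinct atoms, as long as its arity. The root $Z_i$ has the mode of the $i$th argument of $g$, and carries $\vec b_i\vec d$. Each child $Y$ of a node $Z$ is rigid and also carries a renaming $\sigma_Y$ and an action $\ell_Y$. The renaming is the identity if $Z$ is rigid, and, as sets,
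\[ \supp(\sigma_Y)\subseteq\vec e_Z,\quad
\bn(\ell_Y)\cap(E\cup\sigma_Y\vec e_Z)=\emptyset,\quad
\vec e_Y=\sigma_Y\vec e_Z\cup\supp(\ell_Y). \]
We regard $F$ as the graph whose axioms are the permutation instances of the \emph{edges} $Z(\sigma_Y\vec e_Z)\rel(\ell_Y,Y(\vec e_Y))$.

\item[(P3)] A derivation $D$ in $\R+F$ of a transition $s\rel(\ell,s')$ with $\supp(\ell,s')\subseteq E\cup\bn(\ell)$. Here $s$ is the image of $s_{g,\vec a}$ under the valuation $X_i\mapsto\abs{\vec b_i}Z_i(\vec b_i\vec d)$.
\end{itemize}
\end{definition}

The valuation in (P3) replaces $X_i(\vec c)$ by $Z_i(\vec c\,\vec d)$. Each atom of $\vec c$ is bound or, for a derived $g$, belongs to $\vec a$. So $\vec c$ is disjoint from $\vec d$, and $s$ is a pattern over $F$ with $\supp(s)\subseteq E$. Let $s_k\refuses L_k$ be the hypotheses of $D$. By Lemma~\ref{lem:pattern}, $s'$ and the $s_k$ are patterns over $F$.

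Let $A$ consist of $E$, the atoms of all the $\vec e_Z$ and the atoms of $D$. Put $\Lambda=A\setminus E$. Choose distinct variables $z_Z$ for the nodes of $F$, with $z_{Z_i}=x_i$, and list $F$ with parents before children. For a pattern $r$ over $F$, let
\[ \code{r}=g'(\vec a';[\vec e_Z]z_Z)_{Z\in F}, \]
where $\vec a'$ lists $\supp(r)$ and $g'$ is the symbol of the template $(r,\vec a',F)$. The \emph{rule of the probe} is
\[
\frac{\{z_Z\{\sigma_Y\}\rel(\ell_Y,z_Y)\mid Y\text{ a child of }Z\}\quad
\{\code{s_k}\refuses L_k\}_k\quad
\{c\fra z_Z\mid Z\in F,\ c\in\Lambda\setminus\vec e_Z\}}
{h\rel(\ell,\code{s'})}\,.
\]
The set $\R^\natural$ consists of the rules of all probes, for all these choices. It is closed under permutations, because the probes are.

\begin{lemma}[Shape of the derived rules]\label{lem:shape}
If $\R$ is stratified, then $\R^\natural$ is a stratified NRTSS in scoped format.
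\end{lemma}
\begin{proof}
Condition (R1) holds because parents precede children. Condition (R2) holds because all flexible nodes are roots. Since $\supp(\sigma_Y)\subseteq\vec e_Z$, induction along $F$ gives
\[ \scp(z_Z)=(\Atom\setminus\Lambda)\cup\vec e_Z,\qquad
\Lambda\cap\scp(z_Z\{\sigma_Y\})=\Lambda\cap\sigma_Y\vec e_Z, \]
and hence $\Lambda\cap\scp(\code{r})=\Lambda\cap\supp(r)$. This gives (ii). Conditions (i), (iii) and (iv) follow from (P1), (P2) and (P3) respectively.

Let identifiers have depth $0$, and let any other term have depth one more than the maximal depth of its arguments, with $\max\emptyset=0$. If $S$ stratifies $\R$ and $P=g(\vec a;\ldots)$, define
\[ S^\natural(P,\ell)=\bigl(\mathrm{depth}(P),\,S(s_{g,\vec a}^\circ,\ell)\bigr), \]
ordered lexicographically. Identifiers receive a least value.

No derivation in $\R^\natural+G$, for any graph $G$, has a target deeper than its source. Indeed, suppose that the last step uses the rule of a probe with substitution $\varphi$. By induction each $\varphi(z_Z)$ is less deep than $\varphi(h)$, and so no $\varphi(\code{r})$ is deeper than $\varphi(h)$. In particular, the positive premisses have smaller $S^\natural$ than the conclusion. So do the negative ones: $D^\circ$ is a derivation in $\R+\circ$ with source $s^\circ=s^\circ_{g,\vec a}$, whence $S(s_k^\circ,\ell')<S(s^\circ_{g,\vec a},\ell)$ for $\ell'\in L_k$. By induction on derivations, $S^\natural$ is a stratification.
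\end{proof}

\begin{lemma}[Unfolding and transitions]\label{lem:main}
Let $\R$ be stratified, name-preserving and compositional, and let $G$ be a name-preserving graph. Write $\rel$ and $\nrel$ for the NTSs induced by $\R+G$ and $\R^\natural+G$. Let $P$ be regular.
\begin{itemize}
\item[(a)] If $P\nrel(\ell,P')$, then $P'$ is regular and $|P|\rel(\ell,|P'|)$.
\item[(b)] If $|P|\rel(\ell,p')$ and $\bn(\ell)\fresh P$, then $P\nrel(\ell,P')$ for some $P'$ with $|P'|\sim p'$.
\end{itemize}
\end{lemma}
\begin{proof}
We prove both parts together, by induction on $S^\natural(P,\ell)$. An identifier has the same transitions on both sides, so let $P$ begin with a symbol $g\in\Sigma^\natural$.

\medskip\noindent\emph{Part (a).}
The statement is invariant under $=_\alpha$. We may thus assume that the transition is the conclusion of the rule of a probe, under a substitution $\varphi$ that satisfies all its premisses and assertions. Put $P_Z=\varphi(z_Z)$.

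For a root $Z$, the term $P_Z$ is regular. If $\sigma_Y$ is not the identity, then the parent $Z$ is a flexible root and $P_Z$ is over $\Sigma+G$. So whenever $P_Z$ is regular, $P_Z\{\sigma_Y\}$ is regular and unfolds to $|P_Z|\{\sigma_Y\}$. Applying the induction hypothesis (a) along $F$, we find that every $P_Z$ is regular and that
\begin{equation}\label{eq:edge}
|P_Z|\{\sigma_Y\}\rel(\ell_Y,|P_Y|)\qquad\text{for each child $Y$ of $Z$.}
\end{equation}

Next, $\supp(|P_Z|)\cap A\subseteq\vec e_Z$ for all $Z$. For a root, the atoms of $\Lambda$ are dealt with by the freshness assertions, those of $\vec d$ lie in $\vec e_Z$, and those of $\vec a\setminus\vec d$ are excluded by regularity of $P$. For a child, the inclusion follows from (\ref{eq:edge}) and name preservation, since $\sigma_Y$ fixes the atoms outside $A$.

The valuation $\theta(Z)=\abs{\vec e_Z}|P_Z|$ therefore has its support outside $A$. As $\theta(Z_i(\vec c\,\vec d))=|P_{Z_i}|\{\vec c/\vec b_i\}$, we have $\theta(s)=|P|$. Moreover, if $r$ is $s'$ or some $s_k$, then $\supp(r)\subseteq A$, and so
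\begin{equation}\label{eq:code}
\varphi(\code{r})\text{ is regular and unfolds to }\theta(r).
\end{equation}

Now apply Lemma~\ref{lem:val} to $D$ and $\theta$. The valuation sends the edges to the transitions (\ref{eq:edge}). Every axiom used in $D$ is the image of an edge under a permutation of $A$, which commutes with $\theta$. Hence $\theta$ sends every such axiom to a transition of $\R+G$.

Each refusal $\theta(s_k)\refuses L_k$ holds too. Otherwise a transition with new binding names would violate it, and by (\ref{eq:code}) and the induction hypothesis (b), the premiss $\varphi(\code{s_k})\refuses L_k$ would fail. The induced NTS is closed under rule instances with true premisses, so it contains $\theta(s)\rel(\ell,\theta(s'))$. Together with (\ref{eq:code}), this proves (a).

\medskip\noindent\emph{Part (b).}
Put $E=\supp(P)\cup\fn(\ell)$ and write $P=g(\vec a;\abs{\vec b_i}P_i)$ with each $\vec b_i$ outside $E$. Let $\vec d$ list $E$ if $g\in\Sigma$, and $E\setminus\vec a$ otherwise. This gives (P1).

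\emph{Step 1: unravelling the arguments.} We build a possibly infinite forest $U$ of additional identifiers, labelled as in (P2). Each node $Z$ also carries a term $p_Z$ over $\Sigma+G$ with $\supp(p_Z)\subseteq\vec e_Z$. For the roots take $p_{Z_i}=|P_i|$; the inclusion holds by the choice of $E$ and regularity of $P$.

Given $Z$, consider each renaming $\sigma$ with $\supp(\sigma)\subseteq\vec e_Z$, allowing only the identity if $Z$ is rigid. For each transition $p_Z\{\sigma\}\rel(\ell',q)$ with $\bn(\ell')$ disjoint from $E\cup\sigma\vec e_Z$, add a child $Y$ with $\sigma_Y=\sigma$, $\ell_Y=\ell'$ and $p_Y=q$. Since $\R+G$ is name-preserving, $\supp(p_Y)\subseteq\vec e_Y$ and the graph $U$ is name-preserving.

Consequently $\R+G+U$ induces a compositional, name-preserving NTS. We work in this NTS. By Lemma~\ref{lem:ext}, doing so changes neither transitions nor bisimilarity for terms over $\Sigma+G$.

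\emph{Step 2: the unravelling is faithful.} The valuation $\eta(Z)=\abs{\vec e_Z}p_Z$ has empty support. We claim that the pairs $(Z(\vec c),\eta(Z(\vec c)))$, where $Z$ is flexible or the atoms $\vec c$ are distinct, form a bisimulation together with their converses.

Every transition of $Z(\vec c)$ is a permutation instance of an edge, up to $=_\alpha$, and $\eta$ sends it to a transition. Conversely, let $\eta(Z(\vec c))\rel(\ell',q)$ with $\bn(\ell')\fresh\vec c$. Choose a permutation $\pi$ that sends $\bn(\ell')$ to new atoms and the atoms of $\vec c$ into $\vec e_Z$, with $\pi\cdot\vec c=\vec e_Z$ if $Z$ is rigid. For $\sigma=(\pi\cdot\vec c)/\vec e_Z$ we obtain $p_Z\{\sigma\}\rel(\pi\cdot\ell',\pi\cdot q)$. This transition gave rise to a child of $Z$, and $\pi^{-1}$ applied to its edge is the required match.

This proves the claim. As $\eta$ commutes with all renamings, we even have $Z(\vec c)\simeq\eta(Z(\vec c))$ for flexible $Z$. We deduce the following.
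\begin{itemize}
\item[$(*)$] Let $\theta$ be a valuation with empty support on some nodes of $U$. Suppose that it agrees with $\eta$ on roots and that $\theta(Z(\vec e_Z))\sim p_Z$ throughout. Then $\theta(r)\sim r$ for every pattern $r$ over these nodes.
\end{itemize}
Indeed, $\theta(r)\simeq r$ if $r$ has no rigid identifier, because $\simeq$ is a congruence. For rigid $Z$ and distinct $\vec c$, equivariance gives $\theta(Z(\vec c))\sim Z(\vec c)$. Now $(*)$ follows from compositionality, by induction on $r$.

\emph{Step 3: finding a probe.} Define $s$ as in (P3). Then $s\sim\eta(s)=|P|$ by $(*)$. Since $\supp(s)\subseteq E$ and $\bn(\ell)$ is disjoint from $E$, there is a transition $s\rel(\ell,s')$ with $s'\sim p'$. Name preservation gives $\supp(\ell,s')\subseteq E\cup\bn(\ell)$.

Take a derivation $D$ of this transition whose hypotheses $s_k\refuses L_k$ are true. By Lemma~\ref{lem:pattern}, all its identifiers belong to $U$. Let $F$ consist of the roots, the finitely many nodes occurring in $D$ and their ancestors. After identifying these nodes with holes, we have a probe.

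\emph{Step 4: applying its rule.} Along $F$ we define regular terms $P_Z=\varphi(z_Z)$, less deep than $P$, that satisfy the freshness assertions and
\[ |P_Z|\sim p_Z,\qquad \supp(|P_Z|)\subseteq\vec e_Z . \]
For the roots take $P_{Z_i}=P_i$. The assertions hold because $\supp(P_i)\subseteq E\cup\vec b_i$.

Let $Y$ be a child of $Z$. Either $\sigma_Y$ is the identity, or $Z$ is a flexible root and $P_Z=p_Z$. In both cases $P_Z\{\sigma_Y\}$ is regular and its unfolding is bisimilar to $p_Z\{\sigma_Y\}$. By Lemma~\ref{lem:shape}, (iii) and (\ref{eq:scope}), $\bn(\ell_Y)$ is fresh for $P_Z\{\sigma_Y\}$. The unfolding thus matches $p_Z\{\sigma_Y\}\rel(\ell_Y,p_Y)$, and the induction hypothesis (b) gives
\[ P_Z\{\sigma_Y\}\nrel(\ell_Y,P_Y)\qquad\text{with }|P_Y|\sim p_Y . \]
The atoms of $\Lambda\setminus\vec e_Y$ are fresh for $P_Z\{\sigma_Y\}$, $\ell_Y$ and $p_Y$. After swapping them with new atoms in $P_Y$, the assertions on $z_Y$ hold as well. By the induction hypothesis (a) and name preservation, $P_Y$ is regular and $\supp(|P_Y|)\subseteq\vec e_Y$.

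The valuation $\theta(Z)=\abs{\vec e_Z}|P_Z|$ has empty support, so (\ref{eq:code}) holds again and $(*)$ applies. From $\theta(s_k)\sim s_k$ we get $\theta(s_k)\refuses L_k$. By the induction hypothesis (a), the premiss $\varphi(\code{s_k})\refuses L_k$ holds. The rule therefore yields $P\nrel(\ell,\varphi(\code{s'}))$, and the target unfolds to $\theta(s')\sim s'\sim p'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $\R$ be compositional. By Lemma~\ref{lem:shape}, $\R^\natural$ is stratified and scoped. By Lemma~\ref{lem:main} and the inclusion $\supp(|P|)\subseteq\supp(P)$, the pairs $(P,p)$ with $P$ regular and $|P|\sim p$ form, with their converses, a bisimulation between $\R^\natural+G$ and $\R+G$. It contains $(p,p)$ for every term $p$ over $\Sigma+G$. So $\R^\natural$ is equivalent to $\R$.

Conversely, let $\R'$ be stratified, scoped and equivalent to $\R$. By Lemma~\ref{lem:ext} and Theorem~\ref{thm:sound}, each $\R'+G$ induces a compositional NTS. On terms over $\Sigma+G$ it has the same relations $\sim$ and $\simeq$ as $\R+G$. Hence $\R$ is compositional.
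\end{proof}

\begin{corollary}[Converse of the ntyft congruence theorem]
Let $\R$ be a stratified NRTSS whose symbols, actions and rules involve no atoms. Bisimilarity is a congruence in every extension of $\R$ by a graph of constants if, and only if, $\R$ is equivalent over all such graphs to a stratified specification in ntyft format.
\end{corollary}
\begin{proof}
Name preservation is automatic, and the graph and probe built in part (b) contain no atoms. The proof therefore goes through with the atom-free templates and probes alone. Their rules are ntyft rules, when $v\refuses L$ is read as one negative premiss for each action in $L$. The other direction is the ntyft congruence theorem~\cite{BG96,FG96}.
\end{proof}

\begin{remark}[Auxiliary operators]
A positive, compositional NRTSS need not have a positive scoped equivalent over the same signature. Take constants $0$ and $k$, a unary $f$, two actions $\alpha$ and $\beta$, and the rules
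\begin{mathpar}
k\rel(\beta,f(k))\and f(k)\rel(\alpha,0)\and
\inferrule{x\rel(\beta,y)\\ y\rel(\alpha,z)}{f(x)\rel(\alpha,0)}
\end{mathpar}
In every extension, the only possible residual of $f(p)$ is $(\alpha,0)$, and it is present iff $p$ has the trace $\beta\alpha$. So the NRTSS is compositional. Among terms over its signature, only $k$ and $f(k)$ can move.

In a positive scoped equivalent over that signature, take a derivation of least height of an $\alpha$-transition of $f(k)$. The last rule has source $f(x)$, and each premiss must be instantiated to $k\rel(\beta,f(k))$. So each premiss has action $\beta$ and, ignoring renamings, source $x$ or $k$. Add a graph with the single axiom $K\rel(\beta,K')$. The rule now gives $f(K)$ an $\alpha$-transition, which it should not have.
\end{remark}

\section{Example of application to the early $\pi$-calculus}\label{sec:pi}

We consider the $\pi$-calculus with match and mismatch. The actions are $\tau$, the input $ab$, the output $\overline ab$, and the bound output $\overline a(\nu c)$ with $c\ne a$ and binding name $c$. The process argument of $\op{in}$ is flexible and all others are rigid.

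In the schemas below, $c$ differs from $a$ and $b$ and is fresh for $\ell$, and $\bn(\ell)$ contains neither $a$ nor $b$. The local atoms are $c$ and $\bn(\ell)$, where present. We leave implicit the environment prescribed by (ii), which here says that the local atoms are fresh for the source. Symmetric rules are omitted.
\begin{mathpar}
\op{tau}(x)\rel(\tau,x)\and
\op{out}(a,b,x)\rel(\overline ab,x)\and
\op{in}(a,[c]x)\rel(ab,x\{b/c\})\\
\inferrule*[right=SumL]{x_1\rel(\ell,y)}{\op{sum}(x_1,x_2)\rel(\ell,y)}\and
\inferrule*[right=ParL]{x_1\rel(\ell,y)}{\op{par}(x_1,x_2)\rel(\ell,\op{par}(y,x_2))}\and
\inferrule*[right=ComL]{x_1\rel(\overline ab,y_1)\\ x_2\rel(ab,y_2)}{\op{par}(x_1,x_2)\rel(\tau,\op{par}(y_1,y_2))}\and
\inferrule*[right=CloseL]{x_1\rel(\overline a(\nu c),y_1)\\ x_2\rel(ac,y_2)}{\op{par}(x_1,x_2)\rel(\tau,\op{new}([c]\op{par}(y_1,y_2)))}\and
\inferrule*[right=Res]{x\rel(\ell,y)}{\op{new}([c]x)\rel(\ell,\op{new}([c]y))}\and
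\inferrule*[right=Open]{x\rel(\overline ac,y)}{\op{new}([c]x)\rel(\overline a(\nu c),y)}\and
\inferrule*[right=Rep]{\op{par}(x,\op{rep}(x))\rel(\ell,y)}{\op{rep}(x)\rel(\ell,y)}\and
\inferrule*[right=Match]{x\rel(\ell,y)}{\op{eq}(a,a,x)\rel(\ell,y)}\and
\inferrule*[left={$a\ne b$},right=Mismatch]{x\rel(\ell,y)}{\op{neq}(a,b,x)\rel(\ell,y)}
\end{mathpar}

The usual early rules have fewer freshness conditions. Any instance of them becomes an instance of ours when its bound and extruded names are replaced by new atoms. The induced NTS is therefore the early one, with residuals taken up to alpha-conversion as in~\cite{BP09}.

Conditions (i) and (ii) hold by construction. Condition (iii) holds because each binding name of a premiss is local and is not bound in the source. For (iv), the atom $c$ is removed from the target by the renaming in the input axiom, and by the binder in \textsc{Res} and \textsc{CloseL}. In \textsc{Open} it is a binding name of the conclusion. Theorem~\ref{thm:sound} now gives the familiar facts that early bisimilarity is preserved by all operators but input, and that early full bisimilarity is a congruence.

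These facts persist when other scoped rules are added, as long as the NRTSS stays total. For example, let $O_a$ be the set of free and bound outputs on $a$. The following rules define an atomic challenge with a private name, which uses lookahead, and an operator that gives priority to $O_a$.
\begin{mathpar}
\inferrule{x\rel(ac,y)\\ y\rel(\overline ca,z)}{\op{auth}(a,x)\rel(\tau,\op{new}([c]z))}\and
\inferrule*[left={$\ell\in O_a$}]{x\rel(\ell,y)}{\op{pri}(a,x)\rel(\ell,\op{pri}(a,y))}\and
\inferrule{x\rel(\ell,y)\\ x\refuses O_a}{\op{pri}(a,x)\rel(\ell,\op{pri}(a,y))}
\end{mathpar}
They are scoped under the same conventions. No derivation increases the nesting depth of $\op{pri}$, so that depth is a stratification. Put $\kn(\overline ab)=\{a,b\}$ and $\kn(ab)=\kn(\overline a(\nu c))=\{a\}$. Induction on derivations shows that the whole NRTSS is name-preserving, so it belongs to the class covered by Theorem~\ref{thm:complete}.

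\begin{remark}[The conditions on names are needed]
Write $0_a$ for the inert process $[a{=}a]0$. Each rule below violates the stated condition and separates two fully bisimilar values of $x$.
\begin{itemize}
\item[(ii)] From $a\fra x$ infer $f(a,x)\rel(\tau,0)$. This separates $0$ from $0_a$.
\item[(iii)] From $x\rel(\overline a(\nu b),y)$ infer $f(a,b,x)\rel(\tau,0)$. This separates $(\nu c)\overline ac.0$ from $(\nu c)\overline ac.0_b$.
\item[(iv)] The axiom $f([c]x)\rel(\tau,x)$ separates $\overline cc.0$ from $\overline cc.0+0_a$. Only the first yields a derivative that outputs on $a$.
\item[(R2)] From $x\rel(\tau,y)$ infer $f(a,b,x)\rel(\tau,y\{a/b\})$. This separates $[a{\ne}b]\tau.[a{=}b]\tau.0$ from $[a{\ne}b]\tau.0$.
\end{itemize}
\end{remark}

\section{Conclusions and future work}\label{sec:concl}

The scoped format answers the question about congruence raised in~\cite{AFGIO17,AFGIO19}, whose framework grew out of Nominal SOS~\cite{CMRG12}. The closest syntactic formats are those of Ziegler, Miller and Palamidessi~\cite{ZMP06}, Fiore and Staton~\cite{FS09}, and Staton~\cite{Sta08}. They treat forms of open bisimilarity, whose original version is not a congruence in the presence of mismatch (see~\cite{LTH25}). Fiore and Turi~\cite{FT01} reach early and late congruence with abstract rules given as natural transformations. Hirschowitz~\cite{Hir19} derives congruence results for variants of the $\pi$-calculus from familial monads. Bernstein~\cite{Ber98} and Middelburg~\cite{Mid01} give formats for terms as labels and for variable binding. We know of no converse like Theorem~\ref{thm:complete} for any of these approaches.

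Our proofs borrow several ideas. The relation $B$ goes back to Groote and Vaandrager~\cite{GV92}, and the induction over approximations follows~\cite{BG96,vG17}. The two modes resemble the liquid and frozen arguments of~\cite{BFG04}. Moving local atoms out of the way underlies the conditions of~\cite{FS09} and the analysis of the variable convention in~\cite{UBN07}. Interpreting operators on arbitrary process graphs is studied in~\cite{vG19}. The rules of probes are related to the ruloids of~\cite{BIM95} and the tree-shaped rules of~\cite{FG96}, but those constructions start from rules that are already in a congruence format.

The nearest precedents for Theorem~\ref{thm:complete} are the characterisations of logically definable operations that respect bisimulation, due to van Benthem~\cite{vB98} and Hollenberg~\cite{Hol98}, from which we take the use of unravelling. The correspondence between GSOS rules and natural transformations~\cite{TP97} is also a completeness result. Its hypothesis is naturality, whereas ours is compositionality itself.

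Several questions remain open. The NRTSS $\R^\natural$ has infinitely many auxiliary operators, and we have not shown that finitely many rule schemas can always be turned into finitely many scoped ones. Completeness uses stratification and name preservation, which soundness does not need. It is also relative to conditions (R1) and (R2), and to rules with finitely many premisses. Finally, it would be natural to refine the format for weak bisimilarity, and to use the tree-shaped rules of $\R^\natural$ for the decomposition of modal formulas proposed in~\cite{AFGIO17}.

\begin{thebibliography}{99}\small
\bibitem{AFGIO17} L.~Aceto, I.~F\'abregas, \'A.~Garc\'ia-P\'erez, A.~Ing\'olfsd\'ottir and Y.~Ortega-Mall\'en. Rule formats for nominal process calculi. In \emph{CONCUR}, LIPIcs 85, 2017. arXiv:2402.00982.
\bibitem{AFGIO19} L.~Aceto, I.~F\'abregas, \'A.~Garc\'ia-P\'erez, A.~Ing\'olfsd\'ottir and Y.~Ortega-Mall\'en. Rule formats for nominal process calculi. \emph{Log. Methods Comput. Sci.} 15(4), 2019.
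\bibitem{BP09} J.~Bengtson and J.~Parrow. Formalising the pi-calculus using nominal logic. \emph{Log. Methods Comput. Sci.} 5(2), 2009.
\bibitem{vB98} J.~van Benthem. Program constructions that are safe for bisimulation. \emph{Studia Logica} 60, 1998.
\bibitem{Ber98} K.~L. Bernstein. A congruence theorem for structured operational semantics of higher-order languages. In \emph{LICS}, 1998.
\bibitem{BFG04} B.~Bloom, W.~Fokkink and R.~van Glabbeek. Precongruence formats for decorated trace semantics. \emph{ACM Trans. Comput. Log.} 5(1), 2004.
\bibitem{BIM95} B.~Bloom, S.~Istrail and A.~R. Meyer. Bisimulation can't be traced. \emph{J. ACM} 42(1), 1995.
\bibitem{BG96} R.~Bol and J.~F. Groote. The meaning of negative premises in transition system specifications. \emph{J. ACM} 43(5), 1996.
\bibitem{CMRG12} M.~Cimini, M.~R. Mousavi, M.~A. Reniers and M.~J. Gabbay. Nominal SOS. \emph{Electron. Notes Theor. Comput. Sci.} 286, 2012.
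\bibitem{FS09} M.~Fiore and S.~Staton. A congruence rule format for name-passing process calculi. \emph{Inf. Comput.} 207(2), 2009.
\bibitem{FT01} M.~Fiore and D.~Turi. Semantics of name and value passing. In \emph{LICS}, 2001.
\bibitem{FG96} W.~Fokkink and R.~van Glabbeek. Ntyft/ntyxt rules reduce to ntree rules. \emph{Inf. Comput.} 126(1), 1996.
\bibitem{FV98} W.~Fokkink and C.~Verhoef. A conservative look at operational semantics with variable binding. \emph{Inf. Comput.} 146(1), 1998.
\bibitem{vG17} R.~van Glabbeek. Lean and full congruence formats for recursion. In \emph{LICS}, 2017.
\bibitem{vG19} R.~van Glabbeek. On the meaning of transition system specifications. In \emph{EXPRESS/SOS}, 2019.
\bibitem{Gro93} J.~F. Groote. Transition system specifications with negative premises. \emph{Theor. Comput. Sci.} 118(2), 1993.
\bibitem{GV92} J.~F. Groote and F.~Vaandrager. Structured operational semantics and bisimulation as a congruence. \emph{Inf. Comput.} 100(2), 1992.
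\bibitem{Hir19} T.~Hirschowitz. Familial monads and structural operational semantics. \emph{Proc. ACM Program. Lang.} 3(POPL), 2019.
\bibitem{Hol98} M.~Hollenberg. \emph{Logic and Bisimulation}. PhD thesis, Utrecht University, 1998.
\bibitem{LTH25} T.~Liu, A.~Tiu and R.~Horne. Open bisimilarity for the $\pi$-calculus with mismatch. In \emph{CONCUR}, LIPIcs 348, 2025.
\bibitem{Mid01} C.~A. Middelburg. Variable binding operators in transition system specifications. \emph{J. Log. Algebr. Program.} 47(1), 2001.
\bibitem{PBEGW21} J.~Parrow, J.~Borgstr\"om, L.-H. Eriksson, R.~Forsberg Gutkovas and T.~Weber. Modal logics for nominal transition systems. \emph{Log. Methods Comput. Sci.} 17(1), 2021.
\bibitem{Pit13} A.~M. Pitts. \emph{Nominal Sets: Names and Symmetry in Computer Science}. Cambridge University Press, 2013.
\bibitem{SW01} D.~Sangiorgi and D.~Walker. \emph{The $\pi$-Calculus: A Theory of Mobile Processes}. Cambridge University Press, 2001.
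\bibitem{Sta08} S.~Staton. General structural operational semantics through categorical logic. In \emph{LICS}, 2008.
\bibitem{TP97} D.~Turi and G.~Plotkin. Towards a mathematical operational semantics. In \emph{LICS}, 1997.
\bibitem{UBN07} C.~Urban, S.~Berghofer and M.~Norrish. Barendregt's variable convention in rule inductions. In \emph{CADE}, 2007.
\bibitem{ZMP06} A.~Ziegler, D.~Miller and C.~Palamidessi. A congruence format for name-passing calculi. \emph{Electron. Notes Theor. Comput. Sci.} 156(1), 2006.
\end{thebibliography}

\end{document}
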